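\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\H{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\cB{\mathcal{B}}
\def\Rp{\mathcal{R}_{\mathrm{KPCR}}}
\def\Rm{\mathcal{R}_{\mathrm{mon}}}
\def\l{\lambda}
\def\k{\kappa}
\def\s{\sigma}
\def\a{\alpha}
\def\<{\langle}
\def\>{\rangle}
\def\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Kernel principal component regression vs.~all monotone regularization:\\
the sharp constant, where it fails, and exact adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kernel principal component regression (KPCR) has better worst-case rates than kernel ridge
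regression (KRR) over very smooth classes. This article compares regularization methods on each
individual problem, for every bounded kernel and every design distribution. Under any source
condition of positive order, the risk of optimally tuned KPCR is at most $2+o(1)$ times that of the
best monotone spectral filter, uniformly in the problem, and the constant 2 is sharp. Against KRR
with regularization parameter $\l\gg\log(n)/n$, the same factor holds for every square-integrable
regression function. On the unit ball of the reproducing kernel Hilbert space itself, no constant
factor works against all monotone filters: an additive term of order $\log(n)/n$ is necessary and
sufficient. We also determine the learning curve of KPCR with its leading constant, and show that
a data-driven average of KPCR fits removes the factor 2. This average adapts to Pinsker's minimax
constant under source conditions of any positive order, without knowledge of the design.
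\end{abstract}

\section{Introduction}

Let $(x_1,y_1),\dots,(x_n,y_n)$ be iid, where $x_i$ has an unknown distribution $\rho$ on a
measurable space $\mathcal X$ and $y_i=f(x_i)+\epsilon_i$ with $\E(\epsilon_i\mid x_i)=0$. An
estimator $\hat f$ of $f\in L^2(\rho)$ is judged by its risk
\[
 \cR(\hat f)=\E\|\hat f-f\|_\rho^2,
\]
where $\|\cdot\|_\rho$ is the norm of $L^2(\rho)$. A spectral regularization method expands the
responses in the eigenvectors of a kernel matrix and multiplies each coefficient by a weight in
$[0,1]$. The method is \emph{monotone} if larger eigenvalues receive larger weights. KRR, iterated
ridge regression, gradient descent with small steps and KPCR are all monotone.

Dicker, Foster and Hsu \cite{DFH} showed that such methods attain minimax rates up to a level of
smoothness set by their qualification, which is infinite for KPCR and finite for KRR. These are
upper bounds over classes of functions. They leave open whether KPCR is as good as its competitors
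on the particular problem at hand, and how much can be gained by choosing the regularization well.

Our main results (Theorems \ref{thm:main} and \ref{thm:sharp}) answer this. Let $\Gamma_n(\zeta)$
be the largest ratio between the risks of the best KPCR estimator and the best monotone method,
over all bounded kernels, all designs and all $f$ in a source class of order $\zeta$. Then
\[
 \lim_{n\to\infty}\Gamma_n(\zeta)=\begin{cases}2,&\zeta>0,\\ \infty,&\zeta=0.\end{cases}
\]
Nothing is assumed about eigenvalue decay, spectral gaps or eigenfunctions, and the competing
weights may be discontinuous. The same method gives a two-sided oracle inequality for KPCR that
is valid for every $f\in L^2(\rho)$ (Theorem \ref{thm:curve}); oracle inequalities beyond ridge
regression were suggested as a research problem in \cite{DFH}. It also gives a data-driven
estimator that matches the best monotone method with a constant arbitrarily close to one (Theorem
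\ref{thm:adapt}), and exact minimax constants (Corollary \ref{cor:pinsker}).

\section{Related work}

Minimax rates for KRR and for general regularization are developed in
\cite{CDV,BPR,DFH,BM,FS,ZLL}, and a saturation lower bound for KRR is proved in \cite{LZL}. These
results do not compare methods at a fixed, arbitrary regression function.

Such comparisons were made for fixed designs by Dhillon et al.~\cite{DFKU}, who showed that
principal component regression has at most four times the risk of ridge regression with the same
parameter. The factor 2 between keeping or deleting a coordinate and shrinking it is classical in
sequence models \cite{DLM}. Random designs are harder, because empirical eigenvectors are not
orthogonal in the norm that defines the risk. Wu et al.~\cite{Wu} showed that gradient descent
dominates ridge regression when the covariates have independent sub-Gaussian coordinates.

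The closest work is that of Kim et al.~\cite{Kim}. They prove that principal component regression
dominates all monotone filters, up to an unspecified constant, for Gaussian covariates with bounded
signal-to-noise ratio. For independent sub-Gaussian coordinates they prove that it dominates
gradient descent. Kernel features are in general neither Gaussian nor independent. We allow every
bounded feature distribution, identify the constant, and show that dominance can fail. Gaussian
covariates are unbounded, so neither result contains the other.

Exact learning curves for analytic filters are obtained in \cite{LGSL} under power-law decay and
a condition on the eigenfunctions. See \cite{Cheng} and its references for recent work on the risk
of spectral filters, and \cite{HW,Kim} for bounds up to constants on principal component regression
with sub-Gaussian covariates. Pinsker's constant \cite{Pinsker} has been established for functional
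linear regression \cite{Meister} and for inner product kernels on high-dimensional spheres
\cite{LDZL}. The estimator of Theorem \ref{thm:adapt} is Hansen's Mallows averaging \cite{Hansen}
applied to KPCR. Its fixed-design analysis is close to \cite{BD,CT,CKT}; what is new here is the
out-of-sample guarantee for arbitrary kernels and designs.

We use the same operator Bernstein inequality \cite{Tropp,Minsker} and the same concentration
event as \cite{DFH}. The difference is that we do not estimate the bias of a competitor. We show
that its in-sample and out-of-sample biases nearly agree, and compare methods in sample.

\section{Statistical setting and assumptions}

Throughout, $\E(\epsilon_i^2\mid x_i)=\s^2>0$. The kernel $K$ is measurable, satisfies
$K(x,x)\le\k^2$, and has a separable reproducing kernel Hilbert space $\H$. Write
$K_x=K(x,\cdot)$. The integral operator $Lg=\int g(x)K_x\,d\rho(x)$ on $L^2(\rho)$ has positive
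eigenvalues $t_1^2\ge t_2^2\ge\cdots$ with orthonormal eigenfunctions $\psi_j$. Functions that
vanish $\rho$-almost everywhere affect no risk, so we take $\{t_j\psi_j\}$ to be an orthonormal
basis of $\H$. Let $T$ be the restriction of $L$ to $\H$; then $\tr T\le\k^2$. For $\zeta\ge0$, the
space $\H_\zeta$ consists of the functions $f=\sum_j\theta_j\psi_j$ with
\[
 \|f\|_{\H_\zeta}^2=\sum_j\theta_j^2/t_j^{2(1+\zeta)}<\infty .
\]
Thus $\H_0=\H$, and $f\in\H_\zeta$ is the source condition of order $\zeta$.

For $0<\l\le\k^2$ define
\[
 \bar d_\l=\max\Big\{1,\ \operatorname*{ess\,sup}_x\sum_j\frac{t_j^2\psi_j(x)^2}{t_j^2+\l}\Big\},
 \qquad \eta_\l=\Big\{\frac{\bar d_\l\log(2n\k^2/\l)}{n}\Big\}^{1/2}.
\]
We always have $\bar d_\l\le\k^2/\l$, so $\eta_\l\to0$ if $n\l/\log n\to\infty$. Under the optional
condition
\begin{equation}\label{emb}
 \sup_x\sum_jt_j^{2(1-\delta)}\psi_j(x)^2\le\k_\delta^2\qquad(0\le\delta\le1)
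\end{equation}
of \cite{DFH}, we have $\bar d_\l\le\max\{1,\k_\delta^2\l^{\delta-1}\}$. Our remainders involve
\[
 b_\l=\|\l(L+\l)^{-1}f\|_\rho\quad(f\in L^2(\rho)),\qquad
 a_\l=\|\l(T+\l)^{-1/2}f\|_\H\quad(f\in\H).
\]
The first is the bias of population ridge regression. Comparing coefficients gives
\begin{equation}\label{source}
 b_\l^2\le a_\l^2\le\l^{1+\zeta}\|f\|_{\H_\zeta}^2,\qquad0\le\zeta\le1,
\end{equation}
and $\|f\|_{\H_1}\le\k^{\zeta-1}\|f\|_{\H_\zeta}$ for $\zeta>1$. The letters $c,C$ denote positive
absolute constants, which may change from line to line.

\section{Regularization}

\subsection{Sample operators}

Give $\R^n$ the inner product $\<u,v\>_n=n^{-1}\sum_iu_iv_i$. For a function $g$, let
$\mathbf g=(g(x_i))_{i\le n}$ and $\|g\|_n=\|\mathbf g\|_n$. The sampling operator $S:\H\to\R^n$,
$Sg=\mathbf g$, has adjoint $S^*v=n^{-1}\sum_iv_iK_{x_i}$. Put $T_X=S^*S$ and $A=SS^*$, so that $A$
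is the kernel matrix divided by $n$. Let $\hat t_1^2\ge\hat t_2^2\ge\cdots$ be the positive
eigenvalues of $T_X$, with orthonormal eigenvectors $u_j\in\H$.

\subsection{Filters and estimators}

A \emph{filter} is a measurable map $w:[0,\infty)\to[0,1]$ with $w(0)=0$. It is \emph{monotone} if
it is nondecreasing. With $g(t)=w(t)/t$ and $g(0)=0$, its estimator is
\[
 \hat f_w=g(T_X)S^*\mathbf y=\sum_jw(\hat t_j^2)Y_j\,u_j/\hat t_j,\qquad
 Y_j=\<\mathbf y,Su_j/\hat t_j\>_n .
\]
The filter $t/(t+\l)$ gives $\hat f_{\mathrm{KRR},\l}$, and $\one\{t\ge\tau\}$ gives
$\hat f_{\mathrm{KPCR},\tau}$. We compare
\[
 \Rp=\inf_{\tau>0}\cR(\hat f_{\mathrm{KPCR},\tau})\qquad\text{and}\qquad
 \Rm=\inf_{w\text{ monotone}}\cR(\hat f_w).
\]
In the second infimum, the whole shape of the filter may be tailored to $f$, $\rho$, $\s$ and $n$.

\section{Main results}

\subsection{General comparison of risks}

\begin{theorem}\label{thm:main}
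Let $0<\l\le\k^2$ satisfy $\eta_\l\le c$.
\begin{enumerate}
\item[(a)] If $f\in\H$, then $\Rp\le(2+C\eta_\l)\,\Rm+C\eta_\l a_\l^2$.
\item[(b)] If $f\in L^2(\rho)$ and $w$ is a monotone filter with $w(t)\le t/\l$, then
$\Rp\le(2+C\eta_\l)\,\cR(\hat f_w)+C\eta_\l b_\l^2$.
\item[(c)] For every $f\in L^2(\rho)$, $\ \Rp\le(2+C\eta_\l)\,\cR(\hat f_{\mathrm{KRR},\l})$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:main}. In (a), $\l$ is a free parameter of the bound, and the
competitor may even interpolate. The restriction in (b) is the usual bound $g\le1/\l$ for a
regularization family. Part (c) has no remainder and no smoothness assumption. Taking
$\l=3\k^2\log(n)/(\eta^2n)$ in (a) gives, for $0<\eta\le c$ and $n\ge2$ with this $\l\le\k^2$,
\begin{equation}\label{additive}
 \Rp\le(2+C\eta)\,\Rm+C\k^2\|f\|_\H^2\,\frac{\log n}{\eta n}.
\end{equation}

\subsection{The sharp constant and its range of validity}

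Fix $\k,\s,R>0$. Let $\Gamma_n(\zeta)$ be the supremum of $\Rp/\Rm$ over all kernels bounded by
$\k^2$, all $\rho$, and all $f$ with $0<\|f\|_{\H_\zeta}\le R$. In the next theorem, implied
constants depend only on $\k,\s,R,\zeta$.

\begin{theorem}\label{thm:sharp}
The following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] If $\zeta>0$ and $z=\min\{\zeta,1\}$, then
$2\le\Gamma_n(\zeta)\le2+O\big(n^{-z/(2+2z)}\sqrt{\log n}\big)$.
\item[(b)] $\sqrt{\log n/\log\log n}\ \lesssim\ \Gamma_n(0)\ \lesssim\ \log n$.
\item[(c)] For each fixed $\Lambda\ge1$ there is $c_\Lambda>0$, independent of $n$, such that some
problem with $\|f\|_\H\le R$ has $\Rp\ge\Lambda\,\Rm+c_\Lambda\log(n)/n$.
\end{enumerate}
If the supremum is restricted to problems satisfying \eqref{emb} with fixed $\delta>0$ and
$\k_\delta$, then it is at most $2+o(1)$ for $\zeta=0$ as well.
\end{theorem}

The proof is in Appendix \ref{app:sharp}. Neither the constant 2 nor the order of the remainder in
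\eqref{additive} can therefore be improved. The failure at $\zeta=0$ comes from rare design points
that happen to be oversampled. They create directions that are large in sample and small out of
sample. A filter with one intermediate weight can push its error into such a direction, and a
threshold cannot.

\subsection{The risk of KPCR}

Let $\cB(\tau)=\|\one\{L<\tau\}f\|_\rho^2$ and $k(\tau)=\#\{j:t_j^2\ge\tau\}$. In the Gaussian
sequence model, projection onto the first $k(\tau)$ eigenfunctions has risk
$\cB(\tau)+\s^2k(\tau)/n$. KPCR has nearly the same risk without knowing the eigenfunctions.

\begin{theorem}\label{thm:curve}
Let $f\in L^2(\rho)$, $0<\a\le1/2$ and $0<\l\le\tau\le\k^2$, with $\eta_\l\le c\a$. Put
$\Delta=\a b_\l^2+C\a^{-3}\bar d_\tau b_\tau^2/n+\s^2/n^2$. Then
\begin{align*}
 \cR(\hat f_{\mathrm{KPCR},\tau})&\le(1+\a)\{\cB((1+\a)\tau)+\s^2k((1-\a)\tau)/n\}+\Delta,\\
 \cR(\hat f_{\mathrm{KPCR},\tau})&\ge(1-\a)\{\cB((1-\a)\tau)+\s^2k((1+\a)\tau)/n\}-\Delta.
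\end{align*}
\end{theorem}

\begin{corollary}\label{cor:curve}
Suppose that $\cB$ and $k$ are regularly varying at zero. If $\tau=\tau_n\to0$ and $\eta_\tau\to0$,
then $\cR(\hat f_{\mathrm{KPCR},\tau})=(1+o(1))\{\cB(\tau)+\s^2k(\tau)/n\}$.
\end{corollary}

Both statements are proved in Appendix \ref{app:curve}.

\subsection{Adaptation with constant one}

In this subsection the noise is $N(0,\s^2)$ and independent of the design, and $\s$ is known. Fix
$\l>0$ and an integer $M\ge8$, and let $m=\#\{j:\hat t_j^2\ge\l\}$. For $l=1,\dots,M$, let $k_l$
be the largest minimizer over $0\le k\le m$ of
\[
 \sum_{j\le k}\Big(\frac{M}{M-l+1/2}\cdot\frac{\s^2}{n}-Y_j^2\Big),
 \qquad\text{and put}\qquad
 \hat f_{M,\l}=\frac1M\sum_{l=1}^M\sum_{j\le k_l}Y_j\,u_j/\hat t_j .
\]
This is the average of $M$ KPCR fits, each selected with a different penalty.

\begin{theorem}\label{thm:adapt}
If $f\in\H$, $\l\le\k^2$ and $\eta_\l\le c$, then
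\[
 \cR(\hat f_{M,\l})\le(1+C/M+C\eta_\l)\,\Rm+Ca_\l^2+CM^2\s^2/n .
\]
\end{theorem}

\begin{corollary}\label{cor:pinsker}
Fix any bounded kernel and design for which $L$ has infinite rank, and any $\zeta,R>0$. Let
\[
 P_n=\min_{\mu>0}\Big\{\mu^2R^2+\frac{\s^2}n\sum_j\big(1-\mu t_j^{-(1+\zeta)}\big)_+^2\Big\}.
\]
Then $nP_n\to\infty$, and the minimax risk over $\{\|f\|_{\H_\zeta}\le R\}$ is $(1+o(1))P_n$. With
$\l=\k^2\log^2(n)/n$ and any $M=M_n\ge8$ such that $M^2=o(nP_n)$,
\[
 \sup_{\|f\|_{\H_\zeta}\le R}\cR(\hat f_{M,\l})\le(1+C/M+o(1))P_n .
\]
\end{corollary}

The proofs are in Appendix \ref{app:adapt}. For fixed $M$, one estimator is within a factor
$1+C/M$ of the minimax risk for all $\rho$, $\zeta$ and $R$, and it is asymptotically exact if $M$
grows slowly enough. For $\zeta>0$, this replaces the rates in Corollaries 1--3 of \cite{DFH} by
exact constants, and dispenses with both \eqref{emb} and the decay assumptions.

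\section{Discussion}

Under a source condition of any positive order, designing a monotone filter can asymptotically
save at most half of the risk of KPCR, and averaging KPCR fits recovers that saving from the data.
Some questions remain. Theorem \ref{thm:sharp}(b) does not give the exact growth of $\Gamma_n(0)$.
For $f\notin\H$, Theorem \ref{thm:main} says nothing about filters that act strongly below the
scale at which $\eta_\l$ is small. Finally, the constant 2 relies on homoscedastic noise.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Bias-variance decomposition}

Let $r=f-g(T_X)S^*\mathbf f$ be the error of the noiseless fit. Given the design, $S^*\epsilon$ has
mean zero and covariance $\s^2T_X/n$. Hence $\cR(\hat f_w)=B(w)+V(w)$, where
\[
 B(w)=\E\|r\|_\rho^2,\qquad V(w)=\frac{\s^2}n\E\sum_jw(\hat t_j^2)^2\frac{\|u_j\|_\rho^2}{\hat t_j^2}.
\]
We also use the in-sample bias $\hat B(w)=\E\|r\|_n^2=\E\|(1-w)(A)\mathbf f\|_n^2$. Observe that
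$V$ is a positive linear functional of $w^2$, and $\hat B$ is a positive linear functional of
$(1-w)^2$. For a random filter independent of the data, these expectations also average over the
filter.

\subsection{A probabilistic bound}

Write $\eta=\eta_\l$. The condition $\eta\le c$ forces $n\ge2$, so $1/n\le\bar d_\l/n\le\eta^2$. Let
\[
 \Omega=\big\{\|(T+\l)^{-1/2}(T_X-T)(T+\l)^{-1/2}\|\le5\eta\big\},\qquad\pi=n^{-1}(\l/\k^2)^2 .
\]

\begin{lemma}\label{lem:event}
If $\eta\le1/10$, then $P(\Omega^c)\le\pi$ and $\E[\|h\|_n^2;\Omega^c]\le\pi\|h\|_\rho^2$ for every
$h\in L^2(\rho)$.
\end{lemma}

\begin{proof}
We use the following inequality (\cite[Theorem 7.7.1]{Tropp}, applied to both signs, and
\cite{Minsker} for Hilbert spaces). Let $Z$ be a sum of independent centered self-adjoint
Hilbert--Schmidt operators of norm at most $v$, with $\|\E Z^2\|\le v$ and $\tr\E Z^2\le vD$, where
$D\ge1$. Then $P(\|Z\|\ge t)\le8D\exp\{-t^2/(2v(1+t/3))\}$ for $t\ge\sqrt v+v/3$.

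The operator defining $\Omega$ is such a sum, with $v=\bar d_\l/n$ and
$D=\k^2/\l\ge\tr T(T+\l)^{-1}$. The same is true after removing the $i$th term, whose norm is at
most $v\le\eta$. Taking $t=4\eta$ gives
$P(\Omega^c\mid x_i)\le8(\k^2/\l)(2n\k^2/\l)^{-6}\le\pi$ for each $i$. Both claims follow.
\end{proof}

For $v\in\H$ put $\|v\|_\l^2=\|v\|_\rho^2+\l\|v\|_\H^2$ and $|v|^2=\|v\|_n^2+\l\|v\|_\H^2$. On $\Omega$,
\begin{equation}\label{norms}
 \big|\|v\|_n^2-\|v\|_\rho^2\big|\le5\eta\|v\|_\l^2,\qquad\|v\|_\l^2\le2|v|^2,\qquad
 \Big|\frac{\|u_j\|_\rho^2}{\hat t_j^2}-1\Big|\le C\eta\ \text{ if }\hat t_j^2\ge\l .
\end{equation}
For fixed $h\in L^2(\rho)$, the vector $\xi_h=S^*\mathbf h-Lh\in\H$ is a centered iid average, so
\begin{equation}\label{xi}
 \E\|(T+\l)^{-1/2}\xi_h\|_\H^2\le\bar d_\l\|h\|_\rho^2/n .
\end{equation}

\subsection{In-sample and out-of-sample bias}

\begin{lemma}\label{lem:transfer}
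Let $\eta\le1/10$, and write $f=f_0+e$ with $f_0\in\H$. Let $W$ be a random filter independent of
the data. Suppose that either $e=0$, or $\E W(t)^2\le2t/\l$ for all $t$. Then
\[
 |B(W)-\hat B(W)|\le C\eta\{\hat B(W)+D\},\qquad
 D=a^2+\|e\|_\rho^2,\quad a=\|\l(T+\l)^{-1/2}f_0\|_\H .
\]
\end{lemma}

\begin{proof}
With $g(t)=W(t)/t$, we have $r=v+e$ and $v=v_1+v_2$, where $v_1=(1-W)(T_X)f_0$ and
$v_2=-g(T_X)S^*\mathbf e$. Expanding the squares,
\begin{equation}\label{expand}
 \|r\|_n^2-\|r\|_\rho^2=(\|v\|_n^2-\|v\|_\rho^2)+2\<v,\xi_e\>_\H+(\|e\|_n^2-\|e\|_\rho^2).
\end{equation}
The last term has mean zero. To control the others we bound $v$. We have $\|v_2\|_n\le\|e\|_n$, and
averaging over $W$ alone gives
$\l\E_W\|v_2\|_\H^2=\l\E_W\<\mathbf e,Ag(A)^2\mathbf e\>_n\le2\|e\|_n^2$. Since $(1-W)^2\le1-W$, on
$\Omega$ we have
\begin{equation}\label{key}
 \l\|v_1\|_\H^2\le\l\<v_1,f_0\>_\H\le a\|v_1\|_\l\le\sqrt2\,a|v_1|\le a^2+|v_1|^2/2 .
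\end{equation}
Therefore $|v_1|^2\le2\|v_1\|_n^2+2a^2$. Also $Sv_1=\mathbf r-(1-W)(A)\mathbf e$, so
$\|v_1\|_n\le\|r\|_n+\|e\|_n$. It follows that
\[
 \E[\|v\|_\l^2;\Omega]\le C\{\hat B(W)+D\}.
\]
Off $\Omega$, both $\|v\|_\l^2$ and $|\|v\|_n^2-\|v\|_\rho^2|$ are at most $2\k^2\|v\|_\H^2$. Since
$\|v_1\|_\H^2\le\|f_0\|_\H^2\le2\k^2a^2/\l^2$, Lemma \ref{lem:event} gives
\[
 \k^2\E[\|v\|_\H^2;\Omega^c]\le\k^2\pi(4\k^2a^2/\l^2+4\|e\|_\rho^2/\l)\le4D/n .
\]
Now take expectations in \eqref{expand}. Use \eqref{norms} for the first term on $\Omega$, and use
the Cauchy--Schwarz inequality and \eqref{xi} for the second term.
\end{proof}

We make two choices of $f_0$. If $f\in\H$, then $f_0=f$ gives $D=a_\l^2$. For general $f$, the
choice $f_0=L(L+\l)^{-1}f$ gives $\|e\|_\rho=b_\l$ and
$a^2=\sum_j\l^2t_j^2\<f,\psi_j\>_\rho^2/(t_j^2+\l)^3\le b_\l^2$, so $D\le2b_\l^2$.

\subsection{Finishing the proof}

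We round a monotone filter $w$ to a random threshold. The function $F(x)=x^2/\{x^2+(1-x)^2\}$
increases from 0 to 1 on $[0,1]$, and its denominator is at least $1/2$. Let $U$ be uniform on
$(0,1)$, and put $W(t)=\one\{F(w(t))>U\}$. Then
\[
 \E W(t)^2\le2w(t)^2,\qquad\E\{1-W(t)\}^2\le2\{1-w(t)\}^2 .
\]
Hence $V(W)\le2V(w)$ and $\hat B(W)\le2\hat B(w)$. Each realization of $W$ is $\one\{t\ge\tau\}$ or
$\one\{t>\tau\}$, and in case (b) we have $\tau>0$. The risk of $\one\{t>\tau\}$ is the limit of
KPCR risks as the threshold decreases to $\tau$, by monotone convergence for $V$ and dominated
convergence for $B$. Thus $\Rp\le B(W)+V(W)$.

Lemma \ref{lem:transfer} applies to both $W$ and $w$, with the first choice of $f_0$ in case (a)
and the second in case (b). For $c$ small enough it gives
\[
 \Rp\le2(1+C\eta)\hat B(w)+2V(w)+C\eta D,\qquad\hat B(w)\le(1+C\eta)B(w)+C\eta D .
\]
This proves (a) and (b).

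For (c), it remains to show that $b_\l^2\le CB(w)$ for the ridge filter. Use the second choice of
$f_0$. The normal equations are $\l f_0=Le$ and $\l(f_0-v)=S^*\mathbf r=T_Xv+S^*\mathbf e$.
Subtracting gives $(T_X+\l)v=-\xi_e$, so $\|v\|_\rho\le2\|(T+\l)^{-1/2}\xi_e\|_\H$ on $\Omega$.
Since $e=r-v$, \eqref{xi} yields $b_\l P(\Omega)^{1/2}\le B(w)^{1/2}+2\eta b_\l$. Hence
$b_\l^2\le4B(w)$ for $c$ small enough. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

\subsection{Upper bounds and the constant 2}

Given the design, $\hat f_w$ is a linear image of $\mathbf y$. Let $B_X$ and $V_X$ be its
conditional squared bias and variance. For the Euclidean norm on $\R^n$, the linear map has
Hilbert--Schmidt norm $V_X^{1/2}/\s$. Therefore
$\|f\|_\rho\le B_X^{1/2}+V_X^{1/2}\sqrt n\|f\|_n/\s$. Taking expectations and using the
Cauchy--Schwarz inequality,
\[
 \|f\|_\rho^2\le\Rm\,(1+n\|f\|_\rho^2/\s^2).
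\]
If $n\|f\|_\rho^2\le\s^2$, then the zero estimator, which is KPCR with $\tau>\k^2$, has risk at most
$2\Rm$. Otherwise $\Rm\ge\s^2/(2n)$. In both cases Theorem \ref{thm:main}(a) gives
\[
 \Rp/\Rm\le2+C\eta_\l(1+na_\l^2/\s^2).
\]
Take $\l=n^{-1/(1+z)}$. By \eqref{source}, $na_\l^2=O(1)$. Moreover
$\eta_\l^2=O(n^{-(z+\delta)/(1+z)}\log n)$ under \eqref{emb}, and $\delta=0$ is always allowed. This
proves the upper bound in (a) and the last sentence of the theorem. Taking $\l=C\k^2\log(n)/n$
gives the upper bound in (b).

For the lower bound in (a), let $K\equiv\k^2$ and $f\equiv\s/\sqrt n$. A filter with $w(\k^2)=x$ has
risk $\{(1-x)^2+x^2\}\s^2/n$. The ratio is exactly 2, and it is attained against KRR with $\l=\k^2$.

\subsection{The counterexample}

\begin{proposition}\label{prop:ex}
Let $n$ be large, $(\log n)^{-1/2}\le q\le1/100$, and $\ell=\lfloor\log n/(200\log(1/q))\rfloor$.
There is a problem on a finite set, with $K(x,x)\le2$, $\|f\|_\H^2\le2$ and $\s=1$, for which
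\[
 \Rp\ge c\,q\ell/n,\qquad\Rm\le C(1+q^2\ell)/n .
\]
\end{proposition}

Rescaling $K$, $f$ and the noise to meet given $\k,R,\s$ multiplies biases and variances by
constants. The choice $q=(\log\log n/\log n)^{1/2}$ then gives the lower bound in Theorem
\ref{thm:sharp}(b). A fixed $q$, small in terms of $\Lambda,\k,R,\s$, gives (c).

\begin{proof}
All estimates below are uniform in $q$. Note that $q\ell\to\infty$.

\emph{Step 1: a three-dimensional model.} Let $\a=\sqrt q$, and let $z_1,z_2,z_3$ be an orthonormal
basis of $\R^3$. Put
\[
 f=z_1+2\a z_2+\a z_3,\qquad s=\frac{z_2+z_3-3\a z_1}{\sqrt{2+9q}},\qquad
 Q=2z_1z_1^\top+z_2z_2^\top-(1+18q)z_3z_3^\top .
\]
Then $\|s\|=1$, $\<f,s\>=0$ and $s^\top Qs=0$. Identify $s^\perp$ with $\R^2$. Then $f\in\R^2$, and
$Q=\big(\begin{smallmatrix}Q_0&v\\v^\top&0\end{smallmatrix}\big)$ on $\R^2\oplus\R s$.

\emph{Step 2: the design.} Let $\tau=\ell/n$, $p=q\tau$ and $\gamma=n^{-1/4}$. Write
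$p_i=P\{\mathrm{Bin}(n,p)=i\}$. Then $p_\ell\ge q^\ell(1-p)^n\ge q^{2\ell}\ge n^{-1/100}$. Let
$N=\lceil\ell/p_\ell\rceil$ and $\bar U=Np_\ell\in[\ell,\ell+1]$, so that $N\ell\le n^{0.02}$.

The space has $N$ rare points of mass $p$ each, and two common points that share the remaining mass
equally. Their features in $\R^2\oplus\R^N$ are
\[
 \Phi(\text{common }i)=\sqrt{2\tau}\,(I+\gamma Q_0)^{1/2}e_i\oplus0,\qquad
 \Phi(\text{rare }j)=\gamma\bar U^{-1/2}v\oplus e_j .
\]
Let $K(x,x')=\<\Phi(x),\Phi(x')\>$, so that $\H=\R^2\oplus\R^N$. The regression function is
$f\oplus0$. Direct computation gives, in operator norm,
\begin{equation}\label{pop}
 T/\tau=I_2\oplus qI_N+O(n^{-1/5}).
\end{equation}

Let $n_j$ be the number of observations at rare point $j$. Put $U=\#\{j:n_j=\ell\}$,
$G=\#\{j:n_j>\ell\}$ and $\Delta=|U/\bar U-1|$. The multinomial formula gives
$P(n_1=n_2=\ell)\le p_\ell^2(1-p)^{-2\ell}$, so $\operatorname{Var}U\le2\bar U$. Also
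$p_{i+1}\le qp_i$ for $i\ge\ell$. Hence
\begin{equation}\label{counts}
 \E\Delta^2\le2/\ell,\qquad\E G\le2q\ell .
\end{equation}
Let $\mathcal E$ be the event that $\sum_jn_j\le n^{0.03}$ and that both common points have
empirical frequency within $n^{-1/3}$ of $1/2$. Chernoff bounds give $P(\mathcal E^c)\le n^{-2}$.

\emph{Step 3: the empirical spectrum.} On $\mathcal E$, the matrix $T_X/\tau$ has diagonal blocks
$I+\gamma Q_0+O(n^{-1/3})$ and $\diag(n_j/\ell)$. Column $j$ of its off-diagonal block is
$\gamma\bar U^{-1/2}(n_j/\ell)v$. Write
\[
 T_X/\tau=Z+E+O(n^{-1/3}),
\]
where $E$ consists of the off-diagonal rows and columns with $n_j\ne\ell$, and $Z$ has upper left
block $I+\gamma Q_0$.

We remove $E$ by a small rotation, as in degenerate perturbation theory \cite{SW}. Let
$Z_0=I_2\oplus\diag(n_j/\ell)$. Since $|1-n_j/\ell|\ge1/\ell$ when $n_j\ne\ell$, entrywise division
gives an antisymmetric $\Theta$ with $Z_0\Theta-\Theta Z_0=-E$. The norms of $\Theta$, $E$ and
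$Z-Z_0$ are $O(\gamma n^{0.04})$, and $\|Z_0\|\le n^{0.03}$. Expanding the exponentials,
\begin{equation}\label{rot}
 e^{-\Theta}(T_X/\tau)e^\Theta=Z+O(n^{-1/3}+\gamma^2n^{0.11})=Z+O(n^{-1/3}).
\end{equation}

The matrix $Z$ is explicit. If $n_j\ne\ell$, then $e_j$ is an eigenvector with eigenvalue
$n_j/\ell$. If $U\ge1$, identify $s$ with $U^{-1/2}\sum_{n_j=\ell}e_j$. On $\R^2\oplus\R s$, the
matrix $Z$ equals $I+\gamma Q_U$, where $Q_U$ is $Q$ with $v$ replaced by $(U/\bar U)^{1/2}v$. In
particular $\|Q_U-Q\|\le2\Delta$. On the remaining $U-1$ dimensions, $Z$ is the identity.

Suppose that $\Delta\le1/20$. By \eqref{rot} and Weyl's inequality, the eigenvalues of $T_X/\tau$
fall into the six groups below, where $\approx$ means within $\gamma/5$.
\[
\begin{array}{l|cccccc}
\text{group}&1&2&3&4&5&6\\\hline
\text{location}&>1+\frac1{2\ell}&\approx1+2\gamma&\approx1+\gamma&\approx1&\approx1-(1+18q)\gamma&<1-\frac1{2\ell}\\
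\text{size}&G&1&1&U-1&1&\text{the rest}\\
\text{component of }f&0&z_1&2\a z_2&0&\a z_3&0
\end{array}
\]
The groups lie in intervals at least $\gamma/2$ apart. By the Davis--Kahan theorem \cite{DK}, their
spectral projections are within $O(n^{-1/3}/\gamma+\|\Theta\|)=O(n^{-1/12})$ of those of $Z$, and
those of $Q_U$ are within $O(\Delta)$ of those of $Q$. So the last row is correct up to
$O(\Delta+n^{-1/12})$ in $\H$-norm. By \eqref{pop}, every eigenvector in group 1 has
$\|u_j\|_\rho^2/\hat t_j^2\le2q$, and every eigenvector in group 4 has
$\|u_j\|_\rho^2/\hat t_j^2\ge q/2$.

Even if $\Delta>1/20$, on $\mathcal E$ group 1 is as described, and at most three other eigenvalues
exceed $1+\gamma/4$. This is because $\|Z-Z_0\|=o(1/\ell)$.

\emph{Step 4: a good monotone filter.} Let
\[
 w(t)=\tfrac12\one\{t\ge\tau(1+\gamma/2)\}+\tfrac12\one\{t\ge\tau(1+3\gamma/2)\}.
\]
On $\mathcal E\cap\{\Delta\le1/20\}$, its noiseless error is $\a(z_2+z_3)+O(\Delta+n^{-1/12})$.
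This vector is almost parallel to $s$:
\[
 \a(z_2+z_3)=\a\sqrt{2+9q}\;s+3qz_1 .
\]
By \eqref{pop}, $\|s\|_\rho^2\le2q\tau$ and $\|T\|\le2\tau$. Hence
$\|r\|_\rho^2\le C\tau(q^2+\Delta^2+n^{-1/6})$. The same bound holds if $\Delta>1/20$, because
$\|r\|_\rho^2\le4\tau$ always. On $\mathcal E$ the conditional variance is at most $(6+2qG)/n$. Off
$\mathcal E$ the conditional risk is at most $4\tau+\tr(T)/(n\tau)\le C$. By \eqref{counts},
$\cR(\hat f_w)\le C(1+q^2\ell)/n$.

\emph{Step 5: every threshold is worse.} The event $\mathcal E\cap\{\Delta\le3\ell^{-1/2}\}$ has
probability at least $1/2$, and we work on it. A threshold that keeps group 5 keeps all of group 4,
so its conditional variance is at least $(U-1)q/(2n)\ge cq\ell/n$. For any other threshold, the
noiseless error is one of
\[
 f,\qquad2\a z_2+\a z_3,\qquad\a z_3,
\]
up to $O(\ell^{-1/2})=o(\a)$. Each of these has a component of size $\a/\sqrt2$ along the unit
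vector $(z_2-z_3)/\sqrt2$, which lies in $s^\perp=\R^2$. By \eqref{pop}, the conditional squared
bias is at least $c\tau q=cq\ell/n$.
\end{proof}

\section{Proofs of Theorem \ref{thm:curve} and Corollary \ref{cor:curve}}\label{app:curve}

Write $B(\tau)$, $\hat B(\tau)$ and $V(\tau)$ for the functionals of $\one\{t\ge\tau\}$, and let
$\Omega$ be the event of Lemma \ref{lem:event} at level $\tau$. Note that
$\eta_\tau\le\eta_\l\le c\a$.

\subsection{Variance}

On $\Omega$, the min-max principle gives $|\hat t_j^2-t_j^2|\le5\eta_\tau(t_j^2+\tau)$, with both
sequences padded by zeros. The number of retained components is therefore between $k((1+\a)\tau)$
and $k((1-\a)\tau)$. Off $\Omega$, the sum defining $V$ is at most $\k^2/\tau$. With \eqref{norms},
this gives
\begin{equation}\label{var}
 (1-\a)\frac{\s^2}nk((1+\a)\tau)\le V(\tau)\le(1+\a)\frac{\s^2}nk((1-\a)\tau)+\frac{\s^2}{n^2}.
\end{equation}

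\subsection{Bias}

Consider the Hilbert space of random vectors in $\R^n$ with norm $(\E\|\cdot\|_n^2)^{1/2}$. The map
$J:h\mapsto\mathbf h$ is an isometry from $L^2(\rho)$ into this space, and $A$ acts on it as a
bounded positive operator. We claim that $J$ nearly intertwines $L$ and $A$:
\begin{equation}\label{inter}
 \|(A+\tau)^{-1}(AJ-JL)\|\le\omega:=(6\bar d_\tau/n)^{1/2}.
\end{equation}
Indeed, $(AJ-JL)h=S\xi_h$ and $\|(A+\tau)^{-1}S\xi_h\|_n\le\|(T_X+\tau)^{-1/2}\xi_h\|_\H$. On $\Omega$
this is at most $\sqrt2\|(T+\tau)^{-1/2}\xi_h\|_\H$, and it is always at most
$\k\tau^{-1/2}(\|h\|_n+\|h\|_\rho)$. The claim follows from \eqref{xi} and Lemma \ref{lem:event}.

Let $\Pi=\one\{A<\tau\}$. Split $f=f_1+f_2+f_3$ according to whether the spectrum of $L$ lies in
$[0,(1-\a)\tau)$, $[(1-\a)\tau,(1+\a)\tau)$ or $[(1+\a)\tau,\infty)$. The standard telescoping
series for a Sylvester equation gives
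\begin{align*}
 \Pi Jf_3&=\sum_{i\ge0}A^i\Pi(JL-AJ)L^{-i-1}f_3,&
 (I-\Pi)Jf_1&=\sum_{i\ge0}A^{-i-1}(I-\Pi)(AJ-JL)L^if_1 .
\end{align*}
We have $\|\tau L^{-1}f_3\|_\rho\le2b_\tau$ and $\|f_1+f_2\|_\rho\le3b_\tau$. Summing geometric
series with \eqref{inter},
\[
 \|\Pi Jf_3\|\le C\omega b_\tau/\a,\qquad\|(I-\Pi)Jf_1\|\le2\omega\|f_1\|_\rho/\a .
\]
Thus $\|\Pi Jf\|\le\|f_1+f_2\|_\rho+C\omega b_\tau/\a$. In the other direction,
\[
 \<\Pi Jf,Jf_1\>=\|f_1\|_\rho^2-\<J(f_1+f_2),(I-\Pi)Jf_1\>+\<\Pi Jf_3,Jf_1\>,
\]
so $\|\Pi Jf\|\ge\|f_1\|_\rho-C\omega b_\tau/\a$. Since $\hat B(\tau)=\|\Pi Jf\|^2$, we obtain
\begin{equation}\label{bias}
 (1-\tfrac\a4)\cB((1-\a)\tau)-\frac{C\bar d_\tau b_\tau^2}{\a^3n}\le\hat B(\tau)
 \le(1+\tfrac\a4)\cB((1+\a)\tau)+\frac{C\bar d_\tau b_\tau^2}{\a^3n}.
\end{equation}
Lemma \ref{lem:transfer} at level $\l$ gives
$|B(\tau)-\hat B(\tau)|\le(\a/4)\{\hat B(\tau)+2b_\l^2\}$. Together with \eqref{var} and
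\eqref{bias}, this proves Theorem \ref{thm:curve}. \qed

\subsection{The corollary}

If the index of regular variation of $\cB$ is less than 2, then Potter's bounds give
$b_\tau^2=O(\cB(\tau))$, and we take $\l=\tau$. Otherwise $f\in\H_{1/2}$, and we take
$\l=\min\{\tau,n^{-2/3}\}$. Then \eqref{source} gives $b_\l^2=O(1/n)$ and $\bar d_\tau b_\tau^2\to0$.
In both cases $\eta_\l\to0$, and $\Delta\le\{O(\a)+o(1)\}\{\cB(\tau)+\s^2k(\tau)/n\}$ for fixed
$\a$. Let $n\to\infty$ and then $\a\to0$. \qed

\section{Proofs of Theorem \ref{thm:adapt} and Corollary \ref{cor:pinsker}}\label{app:adapt}

In this appendix $s^2=\s^2/n$.

\subsection{An inequality given the design}

Given the design, $Y_j=\vartheta_j+sZ_j$ for $j\le m$, with iid standard normal $Z_j$. For a weight
vector $w\in[0,1]^m$, define the loss, the risk and Mallows' criterion by
\begin{gather*}
 \ell(w)=\sum_j(w_jY_j-\vartheta_j)^2,\qquad
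 \varrho(w)=\sum_j\{(1-w_j)^2\vartheta_j^2+s^2w_j^2\},\\
 U(w)=\sum_j\{(1-w_j)^2Y_j^2+2s^2w_j-s^2Z_j^2\}.
\end{gather*}
Let $\mathcal W$ be the set of nonincreasing vectors with entries in $\{0,1/M,\dots,1\}$. Raising
$w_j$ from $(l-1)/M$ to $l/M$ changes $U$ by
\[
 \frac{2(M-l)+1}{M^2}\Big(\frac{Ms^2}{M-l+1/2}-Y_j^2\Big).
\]
The penalty increases with $l$, so $k_1\ge\dots\ge k_M$. Hence the weights
$\hat w_j=\#\{l:k_l\ge j\}/M$ of $\hat f_{M,\l}$ minimize $U$ over $\mathcal W$. Next,
\begin{align*}
 \ell(w)-\varrho(w)&=2s\sum_j\{(1-w_j)^2-(1-w_j)\}\vartheta_jZ_j+s^2\sum_jw_j^2(Z_j^2-1),\\
 U(w)-\varrho(w)&=2s\sum_j(1-w_j)^2\vartheta_jZ_j+s^2\sum_j(w_j^2-2w_j)(Z_j^2-1).
\end{align*}
Let
\[
 \Psi=\max_{0\le k\le m}\Big\{\Big|s\sum_{j>k}\vartheta_jZ_j\Big|-\frac1{M^2}\sum_{j>k}\vartheta_j^2\Big\}
 +s^2\max_{0\le k\le m}\Big\{\Big|\sum_{j\le k}(Z_j^2-1)\Big|-\frac k{M^2}\Big\}.
\]
By the maximal inequality for exponential supermartingales, each of the two terms exceeds $x$ with
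probability at most $2\exp\{-x/(2M^2s^2)\}$. So $\E\Psi\le CM^2s^2$.

For $w\in\mathcal W$ and $i=1,2$, the vector $(w_j^i)_j$ is a convex combination of indicators of
initial segments, and $((1-w_j)^i)_j$ is a convex combination of indicators of final segments.
Moreover $w_j\le Mw_j^2$ and $1-w_j\le M(1-w_j)^2$. It follows that $|\ell-\varrho|$ and
$|U-\varrho|$ are both at most $4\varrho/M+5\Psi$ on $\mathcal W$. Therefore
$\ell(\hat w)\le(1+C/M)\min_{\mathcal W}\varrho+C\Psi$.

Any nonincreasing $w$ can be moved into $\mathcal W$ by rounding entries at most $1/2$ down and the
others up. This multiplies $\varrho$ by at most $(1+2/M)^2$. Thus, for every nonincreasing $w$,
\begin{equation}\label{mallows}
 \E\{\ell(\hat w)\mid x_1,\dots,x_n\}\le(1+C/M)\varrho(w)+CM^2s^2 .
\end{equation}

\subsection{Finishing the proof of Theorem \ref{thm:adapt}}

Let $r=f-\hat f_{M,\l}$ and $v_1=\one\{T_X<\l\}f$, and work on $\Omega$ at level $\l$. Since
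$\|v_1\|_n^2\le\l\|v_1\|_\H^2$, \eqref{key} gives $\l\|v_1\|_\H^2\le4a_\l^2$. The vector $r-v_1$ lies
in the span of $u_1,\dots,u_m$. Hence both $\|r\|_n^2$ and $\l\|r\|_\H^2$ are at most
$\ell(\hat w)+4a_\l^2$. By \eqref{norms},
\[
 \|r\|_\rho^2\le(1+C\eta_\l)\ell(\hat w)+Ca_\l^2 .
\]
For a monotone filter $w$, apply \eqref{mallows} with $w_j=w(\hat t_j^2)$. By \eqref{norms} and
Lemma \ref{lem:transfer},
\[
 \E[\varrho(w);\Omega]\le\hat B(w)+(1+C\eta_\l)V(w)\le(1+C\eta_\l)\cR(\hat f_w)+Ca_\l^2 .
\]
Off $\Omega$ we use $\|r\|_\rho^2\le2\k^2(\|f\|_\H^2+\|\epsilon\|_n^2/\l)$. By Lemma \ref{lem:event},
this contributes at most $(4a_\l^2+2\s^2)/n$ to the risk. \qed

\subsection{Proof of Corollary \ref{cor:pinsker}}

Let $\mu$ be the minimizer defining $P_n$. Clearly $P_n\to0$, so $\mu\to0$. Since the rank is
infinite, $H:=P_n/s^2\to\infty$.

\emph{Upper bound.} Let $\mu'=\max\{\mu,s\}$. The objective at $\mu'$ is at most
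$P_n+s^2R^2=(1+o(1))P_n$. Fix $0<\a\le1/2$, and consider the monotone filter
\[
 w(t)=\big(1-\mu'\{(1-\a)t\}^{-(1+\zeta)/2}\big)_+ .
\]
Let $\tau,\tau'$ be random thresholds with $P(\tau>t)=\{1-w(t)\}^2$ and $P(\tau'\le t)=w(t)^2$. By
linearity, $\hat B(w)=\E\hat B(\tau)$ and $V(w)=\E V(\tau')$. Both thresholds are at least
$s^{2/(1+\zeta)}\gg\log(n)/n$, so \eqref{var} and \eqref{bias} apply for large $n$. For thresholds
above $\k^2$, their upper bounds hold trivially without remainders.

Since $\tau\to0$ in probability, \eqref{source} gives $\E[\bar d_\tau b_\tau^2;\tau\le\k^2]\to0$,
uniformly over the ball. Furthermore,
\begin{align*}
 \E\cB((1+\a)\tau)&=\sum_j\theta_j^2\{1-w(t_j^2/(1+\a))\}^2\le\Big(\frac{1+\a}{1-\a}\Big)^{1+\zeta}\mu'^2R^2,\\
 \E k((1-\a)\tau')&=\sum_j(1-\mu't_j^{-(1+\zeta)})_+^2 .
\end{align*}
For $\l=\k^2\log^2(n)/n$ we have $\eta_\l\to0$ and $a_\l^2=o(1/n)$ uniformly over the ball, so Lemma
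\ref{lem:transfer} gives $B(w)\le(1+o(1))\hat B(w)+o(1/n)$. Letting $\a\to0$ shows that
$\sup_f\Rm\le(1+o(1))P_n$. The filters used do not depend on $f$, so the same bound holds for the
minimax risk. Theorem \ref{thm:adapt} now gives the bound for $\hat f_{M,\l}$.

\emph{Lower bound.} We adapt Pinsker's Gaussian prior \cite{Pinsker}. Let
$w_j=(1-\mu t_j^{-(1+\zeta)})_+$ and $H_0=\sum_jw_j(1-w_j)$. The first-order condition for $\mu$ is
$\mu^2R^2=s^2H_0$, and hence $H=\sum_jw_j$. For $0<\gamma<1$, draw independent
$\theta_j\sim N(0,v_j)$ with $v_j=\gamma s^2w_j/(1-w_j)$. Then $\|f\|_{\H_\zeta}^2$ has mean
$\gamma R^2$ and variance at most $R^4/H_0$. The probability $p$ that $f$ leaves the ball is
therefore at most $\min\{\gamma,(1-\gamma)^{-2}/H_0\}$. For $w_j>0$ let
\[
 c_j=(1/v_j+1/s^2)^{-1}=\frac{s^2\gamma w_j}{\gamma w_j+1-w_j},\qquad\text{so that}\qquad
 \sum_jc_j\ge s^2\max\{\gamma H,\,H-H_0/\gamma\}.
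\]
Choose $\gamma=1-H_0^{-1/3}$ if $H_0\ge\sqrt H$, and $\gamma=H^{-1/4}$ otherwise. Then $p\to0$ and
$\sum_jc_j\ge(1-o(1))P_n$.

Given the data and the other coefficients, $\theta_j$ is Gaussian with variance $c_j/I_j$, where
$I_j=c_j(1/v_j+\|\psi_j\|_n^2/s^2)$ has mean one. Let $Z$ be an independent standard normal variable
and $\Lambda>0$. The posterior mean minimizes truncated squared loss. So for any estimator,
Jensen's inequality in $I_j$ gives
\[
 \E\min\{(\hat\theta_j-\theta_j)^2,\Lambda c_j\}\ge c_j\E\frac{Z^2}{I_j+Z^2/\Lambda}
 \ge c_j\E\frac{Z^2}{1+Z^2/\Lambda}\ge c_j(1-3/\Lambda).
\]
Discarding the event that $f$ leaves the ball costs at most $\Lambda c_jp$. The minimax risk is thus
at least $(1-3/\Lambda-\Lambda p)\sum_jc_j$. Let $n\to\infty$ and then $\Lambda\to\infty$. \qed

\end{document}
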